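# Resonant detection of axion-mediated forces with interleaved spin layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a nuclear magnetic resonance search for axion-mediated forces in which source and detector are interleaved throughout a one-liter volume. The spin source has no moving parts and, ideally, no magnetic field at the signal frequency. We use the material parameters and noise model of the most ambitious projection of Arvanitaki and Geraci. At equal standoff and axion masses of 2–7 meV, the reach improves by a factor of 90–180 in $g_p^2$, and a rotating version gains 20–45 in $g_sg_p$. A smaller standoff raises the first gain to between 350 and $10^4$, which brings DFSZ axions within projected reach without CP violation or a cosmic abundance. We also derive a limit on the signal-to-noise ratio of any geometry. For ranges above two thirds of the standoff, the spin stack is within a factor of 2.2 in $g_p$ of this limit.

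*Introduction.* The QCD axion would explain why the strong interactions conserve CP, and its exchange would produce spin-dependent forces between laboratory objects [1]. A search for these forces needs no assumption about dark matter. For masses near a meV, however, the range is only about 100 μm. Almost all of a macroscopic source is then too far from the detector to contribute.

In this paper we remove that loss by stacking hundreds of thin source and detector layers. This raises two problems. The dense polarized detector must precess as a whole, although it has a complicated shape and touches superconducting shields. The source spins must be modulated normal to the layers, although the shields forbid a magnetic field in that direction. We give an exact solution to each problem for ideal superconducting walls.

Resonant detection with hyperpolarized $^3$He was proposed by Arvanitaki and Geraci [2] and is the basis of ARIADNE, where a spheroidal cell and correction coils control the self-field [3]. Laboratory limits on neutron spin-spin forces are reported in Refs. [4]. Two later proposals are closest to ours. The ferroaxionic experiment [5] moves one polarized plate near one sample. Dror, Wei and Yang [6] use precessing nuclei as the source, but lose sensitivity at masses above the inverse size of the apparatus. We take the detection principle from Ref. [2] and share the driven nuclear source with Ref. [6]. Layering is familiar from dark matter haloscopes [7].

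Below we derive a limit that no geometry can exceed, and then a design that approaches it. As in Refs. [2,5,6], the quoted reach is a projection set by spin noise. Technical backgrounds are estimated separately.

*Axion-mediated forces.* We set $\hbar=c=1$, $\lambda=1/m_a$ and $\kappa=g_p/2m_N$. Here $g_p$ is the pseudoscalar coupling of the $^3$He nucleus, which is mostly that of its neutron. For the QCD axion [8],

$$g_p=\frac{Cm_N}{f_a}=1.65\times10^{-10}\,C\,\frac{m_a}{\rm meV}. \tag{1}$$

Consider a source with polarization density $\mathbf s=n_s\langle\boldsymbol\sigma\rangle$, nucleon density $n_N$ and scalar coupling $g_s$. Its quasistatic axion field $a=\kappa\phi$ makes a detector spin precess with angular velocity $\boldsymbol\Omega$, where

$$(m_a^2-\nabla^2)\phi=\rho-\nabla\cdot\mathbf s,\qquad \boldsymbol\Omega=-2\kappa^2\nabla\phi, \tag{2}$$

and $\rho=g_sn_N/\kappa$.

Let $r$ be the distance to the source region $\Sigma$, and suppose the detector lies in $r\ge D$. For every source shape,

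$$\int_{r\ge D}|\nabla\phi|^2\le\frac{I}{4}e^{-2D/\lambda},\qquad I=\int_\Sigma\left(|\mathbf s|^2+\lambda^2\rho^2\right). \tag{3}$$

To prove this, put $\mathcal E=|\nabla\phi|^2+m_a^2\phi^2$. Multiplying the field equation by $\phi$, integrating, and using $pq\le p^2/4+q^2$ gives

$$\int\mathcal E=\int_\Sigma(\mathbf s\cdot\nabla\phi+\rho\phi)\le\frac I4+\int_\Sigma\mathcal E .$$

Thus $\int_{r>0}\mathcal E\le I/4$. Next, following Agmon's method [9], multiply instead by $w\phi$, where $w=e^{2m_a\min(r,D)}-1$ vanishes on $\Sigma$. Since $|\nabla w|\le2m_a(w+1)$ and $2m_a|\phi||\nabla\phi|\le\mathcal E$,

$$\int w\,\mathcal E=-\int\phi\,\nabla\phi\cdot\nabla w\le\int_{0<r<D}(w+1)\,\mathcal E .$$

Hence $(e^{2D/\lambda}-1)\int_{r\ge D}\mathcal E\le\int_{0<r<D}\mathcal E$. Adding $\int_{r\ge D}\mathcal E$ to both sides proves Eq. (3).

We describe projection noise by the Bloch-Langevin model. Each transverse component of the total spin of $N$ fully polarized nuclei has variance $N/4$ and relaxes in a time $T_2$. It is therefore driven by a random torque with

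$$\langle f(t)f(t')\rangle=\frac{N}{2T_2}\,\delta(t-t'), \tag{4}$$

independently in disjoint volumes. The signal torque is at most $N|\boldsymbol\Omega|/2$. No readout can outperform a matched filter applied to the total torque on every volume element. At detector density $n$ this gives ${\rm SNR}^2\le\tfrac12nT_2\int dt\,dV\,|\boldsymbol\Omega|^2$, so after a time $\tau$,

$${\rm SNR}^2\le\tfrac12\,nT_2\tau\,\kappa^4\,\bar I\,e^{-2D/\lambda}. \tag{5}$$

Here $\bar I$ is the time average of $I$. Within this noise model, Eq. (5) holds for any shape, modulation and readout. It grows with the source volume, whereas a single interface of area $A$ uses only a volume of order $A\lambda$.

*Experimental Setup.* Source and detector layers alternate along $x$. Each has thickness $d=2D$, and neighbors are separated by a standoff $D$ containing shields and a vacuum gap. The period is $6D$, the face area is $100\ {\rm cm}^2$, and the total volume is $V=10^3\ {\rm cm}^3$. Stack A has $D=150$ μm, as in Ref. [5]. Stack B has $D=50$ μm and is considered only without moving parts.

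The detector is one superconducting can whose wall is folded into flat pockets. The source sheets hang inside the pockets without touching them. Helium fills the connected space between the pockets, and a uniform bias field $\mathbf B_0=B_0\hat z$ runs along the layers. Wherever the boundary of the helium crosses this field, it is lined with a fine superconducting mesh that freezes the flux. The unbroken shield continues outside the meshes.

We idealize these boundaries as walls that fix the normal magnetic field and the flux through every cross-section. The field $\mathbf b=\mathbf B-\mathbf B_0$ due to a magnetization $\mathbf M$ is then divergence-free, tangent to the walls, and carries no flux. By the Hodge decomposition [10], such fields form the orthogonal complement in $L^2$ of the curl-free fields. Let $P$ be the orthogonal projector onto them. Ampère's law says that $\mathbf b/\mu_0-\mathbf M$ is curl-free, so

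$$\mathbf b=\mu_0P\,\mathbf M . \tag{6}$$

Constant vectors are curl-free, which has two consequences for a filled cell of any shape. First, a uniform magnetization produces $\mathbf b=0$. There is no static self-field gradient, and the Larmor frequency $\omega=|\gamma|B_0$ does not drift as the polarization decays. Second, $\int\mathbf b\,dV=0$ for every $\mathbf M$.

Now linearize the Bloch equation about a uniform $\mathbf M_0$ along the $z$ axis and integrate over the cell. The dipolar torque $\gamma\mathbf M_0\times\int\mathbf b\,dV$ vanishes. Diffusion conserves the total spin, with wall relaxation included in $T_2$. The whole detector therefore responds as one free spin to the volume average of $\boldsymbol\Omega$.

For $\mathbf M_0$ antiparallel to $\mathbf B_0$, the undamped linear dynamics conserves $\langle\delta\mathbf M,(\omega+\omega_MP)\delta\mathbf M\rangle$, where $\omega_M=|\gamma|\mu_0M_0$. This form is positive, so the state is stable at any $\omega$. For the parallel orientation $\omega_M$ changes sign, and $\omega>\omega_M$ suffices.

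An averaged signal $\Omega_0\cos\omega t\ \hat x$ gives a steady torque $N\Omega_0/4$ in the rotating frame. By Eq. (4), a measurement lasting $\tau\gg T_2$ determines this torque to within $(N/2T_2\tau)^{1/2}$. Unit SNR therefore corresponds to

$$\Omega_{\min}=\sqrt{\frac{8}{nV_dT_2\tau}}=3.5\times10^{-17}\ {\rm s}^{-1}\left(\frac{333\ {\rm cm}^3}{V_d}\right)^{1/2}, \tag{7}$$

where $V_d$ is the detector volume. We use the projected parameters of Ref. [2] throughout: unit polarization, $n=n_s=2\times10^{22}\ {\rm cm}^{-3}$, $T_2=10^3$ s and $\tau=10^6$ s. They give $\omega_M/2\pi=8.8$ kHz. Our source and detector together hold less helium than the largest sample in that projection.

As a benchmark we evaluate the formulas of Ref. [2] at $D=150$ μm. For $\lambda\le1$ mm its sample volume is $V_d=10^4\lambda^3$ and its threshold is $2(nV_dT_2\tau)^{-1/2}$. Its signal amplitudes are $e^{-D/\lambda}$ times

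$$\kappa g_sn_N\lambda=3.7\times10^{19}\,g_sg_p\,\frac{\lambda}{100\ \mu{\rm m}}\ {\rm s}^{-1},\qquad \kappa^2n_s=6.6\times10^4\,g_p^2\ {\rm s}^{-1}, \tag{8}$$

for tungsten and for polarized nuclei, respectively. The comparison favors the benchmark, whose threshold is $\sqrt2$ below Eq. (7) and whose signal is not averaged over the sample thickness.

*Monopole-Dipole Axion Exchange.* Here the source sheets are sectored tungsten disks on a common shaft. Teeth and gaps have equal width, much larger than $\lambda$. Successive disks are offset by one tooth width, so the gradients from the two sides of a detector layer add. Helium occupies alternate sectors, offset in the same way, and $V_d=V/6$.

Write $\xi=D/\lambda$. By Eq. (2), one sheet produces a gradient of magnitude $\tfrac12\lambda\rho(1-e^{-2\xi})e^{-r/\lambda}$. Averaging $e^{-r/\lambda}$ over the adjacent detector layer gives $e^{-\xi}(1-e^{-2\xi})/2\xi$. The alternating sum over sheets on both sides gives $2/(1+e^{-6\xi})$. The first harmonic of the teeth and the average across a sector each contribute $2/\pi$. Therefore

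$$\Omega_0=\frac{8}{\pi^2}\,\kappa g_sn_N\lambda\,\frac{\sinh^2\xi}{\xi\cosh3\xi}. \tag{9}$$

We neglect the edges of the stack, since it is at least a hundred times wider than $\lambda$ and $d$.

Table I shows gains of 22–45 over the benchmark at $\lambda=100$–$30$ μm. The advantage is lost by $\lambda=1$ mm, where the offset disks partly cancel. For $0.5\le\xi\le1.5$, the SNR is within a factor of about 20 of Eq. (5) evaluated for a solid liter of tungsten.

**Table I.** Projected reach at unit SNR, from Eqs. (7)–(9) and (14). The last three rows give the smallest accessible QCD axion coefficient in Eq. (1).

| $\lambda$ (μm) | 30 | 50 | 100 | 300 | 1000 |
|---|---|---|---|---|---|
| $m_a$ (meV) | 6.6 | 3.9 | 2.0 | 0.66 | 0.20 |
| $g_sg_p$, Ref. [2] | $3.6\times10^{-31}$ | $1.4\times10^{-32}$ | $5.4\times10^{-34}$ | $1.3\times10^{-35}$ | $4.4\times10^{-37}$ |
| $g_sg_p$, stack A | $8.1\times10^{-33}$ | $3.9\times10^{-34}$ | $2.4\times10^{-35}$ | $2.4\times10^{-36}$ | $1.2\times10^{-36}$ |
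| $g_p^2$, Ref. [2] | $6.1\times10^{-17}$ | $3.8\times10^{-18}$ | $3.0\times10^{-19}$ | $2.1\times10^{-20}$ | $2.5\times10^{-21}$ |
| $g_p^2$, stack A | $3.3\times10^{-19}$ | $2.7\times10^{-20}$ | $3.3\times10^{-21}$ | $8.7\times10^{-22}$ | $6.8\times10^{-22}$ |
| $g_p^2$, stack B | $4.2\times10^{-21}$ | $1.6\times10^{-21}$ | $8.7\times10^{-22}$ | $6.9\times10^{-22}$ | $6.7\times10^{-22}$ |
| $C_{\min}$, Ref. [2] | 7.2 | 3.0 | 1.7 | 1.4 | 1.5 |
| $C_{\min}$, stack A | 0.53 | 0.25 | 0.18 | 0.27 | 0.80 |
| $C_{\min}$, stack B | 0.060 | 0.062 | 0.091 | 0.24 | 0.79 |

*Dipole-Dipole Axion Exchange.* Now each source sheet is a stationary layer of polarized $^3$He in its own superconducting jacket. Crossed superconducting lines on its midplane are voltage driven, so that they prescribe the in-plane flux. Equation (6) applies with $\mathbf B_0$ replaced by the drive field $\mathbf B_1(t)$. A uniform magnetization along $\hat n$ then obeys $d\hat n/dt=\mathbf W\times\hat n$ at any tipping angle, where $\mathbf W=|\gamma|\mathbf B_1$. The jacket imposes $W_x=0$.

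We construct the drive by inverse engineering, as in transitionless quantum control [11]. Consider the frame $R(t)=R_x(\chi)R_z(\theta)$, and define

$$\hat e_1=(0,\cos\chi,\sin\chi),\quad \hat e_2=(0,-\sin\chi,\cos\chi),\quad \hat n=R\hat x=\cos\theta\,\hat x+\sin\theta\,\hat e_1 .$$

This frame has angular velocity $\dot\chi\,\hat x+\dot\theta\,\hat e_2$. For a constant $\nu$, choose

$$\dot\chi=\nu\cos\theta,\qquad \mathbf W=\dot\theta\,\hat e_2-\nu\sin\theta\,\hat e_1 . \tag{10}$$

The drive lies in the plane of the sheet. Subtracting the frame's angular velocity from it leaves exactly $-\nu\hat n$. In the moving frame the spins therefore see a constant locking field, and they follow $\hat n(t)$ without any adiabatic approximation.

Let $T=2\pi/\omega$ and take

$$\dot\theta=\pm2\omega\sin^2\omega t,\qquad\theta(0)=0, \tag{11}$$

reversing the sign after each period $T$. The spins make one full turn forward and then one backward. For either sign, $\cos\theta=\cos(\omega t-\tfrac12\sin2\omega t)$. The two halves of a sheet see opposite drives, so they have the same normal polarization. By the Jacobi-Anger expansion, its component at $\omega$ has amplitude $\eta n_s$, with

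$$\eta=J_0(\tfrac12)+J_1(\tfrac12)=1.18 . \tag{12}$$

Since $\cos\theta$ changes sign under $t\to t+T/2$, it has zero mean and $\chi$ has period $T$. Both $\dot\theta$ and $\sin\theta$ change sign under $t\to t+T$, so $\mathbf W(t+T)=-\mathbf W(t)$. The magnetic field thus contains only odd multiples of $\omega/2$. Moreover, $|\mathbf W|^2=\dot\theta^2+\nu^2\sin^2\theta$ has period $T/2$. *Neither the magnetic field nor the magnetic pressure has a component at the signal frequency.*

Dense polarized liquids are usually unstable at large tipping angles [12]. In the absence of dissipation, this source is linearly stable against perturbations of every wavelength, for either sign of its polarization, provided that

$$\omega_M<\nu<\omega/8-\omega_M . \tag{13}$$

The proof adapts Krein's argument for periodic Hamiltonian systems [13]. By Eq. (6), a transverse perturbation $u$ in the moving frame obeys

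$$\dot u=JH(t)u,\qquad J=-\hat x\times{},\qquad H=\nu\pm\omega_M\,\Pi R^{-1}PR\,\Pi ,$$

where $\Pi$ projects onto the transverse components. The operator $H$ is symmetric, has period $2T$, and lies between $\nu-\omega_M$ and $\nu+\omega_M$. Its period map $U$ preserves the form $\langle Ju,u'\rangle$, so $Q(u_0)=\langle Ju_0,Uu_0\rangle$ is the same after every period.

Put $v(t)=H^{1/2}u(t)$ and $v_0(t)=H^{1/2}u_0$, and let $(\cdot,\cdot)$ be the inner product integrated over $[0,2T]$. The equation of motion gives

$$Q=(v_0,v),\qquad v-v_0=H^{1/2}J\int_0^tH^{1/2}v\,dt' .$$

Integration on $[0,2T]$ has operator norm $4T/\pi$. Hence $\|v-v_0\|\le\epsilon\|v\|$ with $\epsilon=8(\nu+\omega_M)/\omega<1$, and

$$Q\ge(1-\epsilon)\|v\|^2\ge\frac{1-\epsilon}{(1+\epsilon)^2}\,2T(\nu-\omega_M)\,\|u_0\|^2 .$$

A conserved quantity therefore bounds the perturbation for all time. We take $\omega/2\pi=200$ kHz and $\nu/2\pi=12$ kHz, which satisfy Eq. (13). The detector bias is then 6.2 mT and the peak drive is 12 mT.

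All sheets are driven in phase. Each produces $\partial_x\phi=-\tfrac12s_x(1-e^{-2\xi})e^{-r/\lambda}$ on both of its sides. The layer average is as before, and the sum over sheets is now $2/(1-e^{-6\xi})$. With $V_d=V/3$,

$$\Omega_0=2\eta\,\kappa^2n_sK,\qquad K=\frac{\sinh^2\xi}{\xi\sinh3\xi},\qquad g_{p,\min}^2=\frac{2.2\times10^{-22}}{K}. \tag{14}$$

This is our main result. Because $K\to1/3$ for $\lambda\gg D$, the reach is nearly independent of mass until $m_a\sim1/D$. The benchmark instead degrades as $m_a^{3/2}$, even before the standoff matters.

To compare with the general limit, put $\bar I=n_s^2V$ in Eq. (5). The stack attains the fraction

$$\frac{\rm SNR}{{\rm SNR}_{\max}}=\frac{\eta\,Ke^{\xi}}{\sqrt3}. \tag{15}$$

The function $Ke^\xi$ lies between 0.30 and 0.43 for $\xi\le1.5$, so this fraction exceeds 0.2. At the same volume, standoff, densities, $T_2$ and $\tau$, no other arrangement can gain more than a factor of 5 in $g_p^2$, or about 2.2 in $g_p$.

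*Discussion.* At equal standoff, stack A improves the dipole-dipole benchmark by 90–180 for masses of 2–6.6 meV. Stack B improves it by 350 to $1.4\times10^4$. Both remain ahead at every tabulated range even if the benchmark is given zero standoff.

The gain also holds against the later proposals. A polarized half-space of face area $A$, facing an optimally read half-space detector, has $\int|\nabla\phi|^2=s_x^2A\lambda e^{-2\xi}/8$. The corresponding figure for our collective readout is $s_x^2K^2V/3$. At equal materials, modulation and run time, the ratio of SNRs is

$$Ke^{\xi}\sqrt{\frac{8V}{3A\lambda}} . \tag{16}$$

For the 150 μm, 20 cm² geometry of Ref. [5], this is 21–35 over $\lambda=30$–$300$ μm. The larger geometry in that work has a 1 mm standoff and is less sensitive at these ranges. Its gluon-coupling signal is a separate, complementary channel. Reference [6] projects $\kappa\simeq2\times10^{-11}\ {\rm GeV}^{-1}$ at 95% confidence with a ten-liter detector, for masses up to about 2 μeV. Stack B reaches a similar coupling at a thousand times that mass.

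The neutron coefficient ranges from $-0.16$ to $0.25$ in DFSZ models [8]. The benchmark stays above $C=1$, while stack B reaches 0.06–0.09 for masses of 2–6.6 meV. It does not reach the KSVZ value of $-0.02(3)$. We claim no improvement for ranges above a millimeter.

The following are order-of-magnitude requirements for the stationary stack, and we have not shown that they can all be met.

- **Shielding.** A leaked fraction $\zeta$ of the drive acts on resonance only at second order, so $\zeta^2\omega\lesssim\Omega_{\min}$ requires $\zeta\lesssim5\times10^{-12}$. A fractional waveform distortion $h$ at $\omega$ requires $\zeta h\lesssim10^{-23}$. Two shields in series, each at the ARIADNE goal of $10^{-8}$ [3], would need $h\lesssim10^{-7}$.

- **Mechanical isolation.** The source spins carry about $4\times10^{-10}$ J s and rock a free source assembly at roughly $4\times10^{-7}$ rad/s. Rotation of the detector mimics the signal, so less than $10^{-10}$ of this motion may be transmitted at 200 kHz. The two assemblies must be suspended separately.

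- **Readout.** A thin helium-free lining with volume fraction $\beta$ carries a field $-\mu_0M_y$ that a pickup loop can sense. A SQUID of energy resolution $\varepsilon_S$ resolves the spin noise if $\beta\omega_MT_2\gtrsim8\varepsilon_S/\hbar$, or $\beta\gtrsim10^{-5}$ for $\varepsilon_S=100\hbar$. Back-action is omitted here, as in Ref. [2]. It can be canceled with two detector halves of opposite polarization and winding [14].

- **Uniformity.** Fractional thickness variations $\delta$ damp the collective mode at a rate of order $\delta^2\omega^2/\omega_M$. This is $0.3\ {\rm s}^{-1}$ for $\delta=10^{-4}$, so $T_2=10^3$ s requires further shimming.

The most serious background we have identified is magnetic noise from the walls. Untreated superconducting films carry about $\sigma_w=5\times10^{17}$ spins/m² [15]. Since $\int\mathbf b\,dV=0$, an in-plane moment $\mu_B$ at a wall shifts the mean field in the helium by $\mu_0\mu_B/V_d$. We add $2\sigma_wV_d/d$ such moments incoherently and assume a $1/f$ spectrum spanning $\Lambda\simeq30$ e-folds. The noise is then equivalent to using, in Eq. (7),

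$$\frac1{T_2}\sim\frac{n\gamma^2\mu_0^2\mu_B^2\,\sigma_w}{4d\,(\omega/2\pi)\,\Lambda}, \tag{17}$$

which is about $8\ {\rm s}^{-1}$ for stack A and $24\ {\rm s}^{-1}$ for stack B. Reaching Table I therefore requires these spins to be removed or frozen. A lined cell couples to them more strongly than a free-standing flat sample does. At a rotor frequency near 100 Hz the noise power is 2000 times larger still, so the monopole-dipole gain depends entirely on suppressing it.

The dipole-dipole search is more tolerant, because its reach in $g_p$ scales as $T_2^{-1/4}$. With Eq. (17) taken at face value, stack B reaches $g_p\simeq4\times10^{-10}$ at 2 meV. This is still below the neutron star bound of $1.3\times10^{-9}$ on the neutron coupling [16], and below the benchmark's $5.5\times10^{-10}$, which includes no wall noise. Both designs assume nearly complete polarization of bulk liquid $^3$He, which remains to be demonstrated at this scale.
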